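\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\flip}[1]{\overline{#1}}

\title{New lower bounds on the maximum number of pseudo-triangulations using Koch chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct sets of $n$ points in the plane that have $\Omega(12.55^n)$ pointed pseudo-triangulations and $\Omega(21.37^n)$ pseudo-triangulations.
The largest bases known before were $12$ and $20$, attained by the double chain (Aichholzer et al., 2003), which is therefore not extremal for either count.
\end{abstract}

\section{Introduction}
A \emph{pseudo-triangle} is a simple polygon with exactly three convex angles.
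Given a set $S$ of $n$ points in the plane, no three of them collinear, a \emph{pseudo-triangulation} of $S$ is a plane straight-line graph with vertex set $S$ that subdivides the convex hull of $S$ into pseudo-triangles.
A vertex is \emph{pointed} if its edges lie in an open half-plane bounded by a line through it, and a pseudo-triangulation is \emph{pointed} if all its vertices are.
These graphs occur in visibility, rigidity theory and motion planning; see the survey by Rote, Santos and Streinu~\cite{survey}.

We ask how many pseudo-triangulations a set of $n$ points can have.
The minimum is attained in convex position~\cite{convexity}, but the maximum is unknown.
Ben-Ner, Schulz and Sheffer~\cite{benner} proved upper bounds with base $89.1$ in the pointed case and $120$ in the general case; both are derived from an upper bound for triangulations, and improve with it.
The best lower bounds come from the \emph{double chain}, which consists of two convex chains facing each other.
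Aichholzer, Orden, Santos and Speckmann~\cite{aoss} showed that, up to polynomial factors, it has $12^n$ pointed pseudo-triangulations and $20^n$ pseudo-triangulations.
For triangulations, the double chain has been overtaken several times~\cite{plane,multiplicity,koch}.
To our knowledge, it has remained open whether any point set beats it for pseudo-triangulations.
We answer this question with a family that has $\Omega(12.55^n)$ pointed pseudo-triangulations and $\Omega(21.37^n)$ pseudo-triangulations.

Our sets are built from the \emph{Koch chains} of Rutschmann and Wettstein~\cite{koch}, which arise from a single edge by alternating two operations, the \emph{convex sum} and the \emph{flip}.
Every triangulation of such a chain contains the edges between consecutive points, so the parts above and below the chain can be counted separately.
For pseudo-triangulations this fails: these edges may be missing, and whether a vertex is pointed depends on both sides.
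We therefore surround the chain by three auxiliary points and record their degrees in a polynomial.
Under one relation between the variables, a convex sum becomes a product of $2\times2$ matrices.
To handle flips, we show that a suitably weighted number of pseudo-triangulations does not change when a point moves across a segment.
Together, the two rules give an exact recursion.

Several ingredients come from earlier work.
Polynomials that count triangulations of flat point sets were studied by Bacher and Mouton~\cite{bacher} and in~\cite{koch}, and were extended by Bui~\cite{bui} and by Bouvel et al.~\cite{bouvel}.
The scheme of assigning a \emph{production matrix} to one block of a periodic chain, and reading off a lower bound from its Perron root, was used for plane graphs by Huemer, Pilz and Silveira~\cite{production}.
We join two facing chains by the usual lattice-path argument for the double chain~\cite{gnt,aoss}.
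The effect of moving a point across a nearby convex hull edge was determined in~\cite{aoss}.
In the pointed case, our weighted identity is a geometric form of the Yang--Baxter relation in the nilCoxeter algebra~\cite{fomin}, as can be seen through the duality of Pilaud and Pocchiola~\cite{pilaud}.
We give a direct proof, which also covers non-pointed vertices.

\paragraph{Outline.}
Section~\ref{sec:move} proves the weighted identity.
Section~\ref{sec:sets} describes the point sets and the polynomials attached to them.
In Section~\ref{sec:count} we derive the rules for flips and sums, and apply them to the Koch chain on nine points.
Section~\ref{sec:perron} turns the Perron root of the resulting matrix into our main theorem.
In Section~\ref{sec:note} we show that bounds of this kind approach the true growth rates, but never attain them.

\section{Warm-up: moving a point across a segment}\label{sec:move}
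Throughout, $t\ge0$ is a fixed number and $s=1+t$.
For a straight-line graph $F$, let $\nu(F)$ be its number of non-pointed vertices.
Let $W_t(S)=\sum_T t^{\nu(T)}$, where $T$ ranges over the pseudo-triangulations of $S$ and $0^0=1$.
Thus $W_0$ counts the pointed pseudo-triangulations and $W_1$ counts all of them.
We write $W_t(n)$ for the maximum over all sets of $n$ points.

The \emph{excess} $\ex(F)$ is the number of edges of $F$ minus $\nu(F)$.
Every pseudo-triangulation of $n\ge3$ points has excess $2n-3$, and a plane graph is a pseudo-triangulation if and only if no edge can be added without creating a crossing or a new non-pointed vertex~\cite[Section~2]{survey}.
Hence every plane graph $F$ on $n\geq 3$ points satisfies
\begin{equation}\label{eq:excess}
\ex(F)\le 2n-3,\quad\text{with equality if and only if $F$ is a pseudo-triangulation.}
\end{equation}
We will always recognize pseudo-triangulations in this way.
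To keep track of pointedness we use the following observation.

\begin{lemma}\label{lem:cell}
Let $K$ be an open cell of a non-empty arrangement of lines through a vertex $v$.
Suppose that $v$ has at least one edge into $K$, and that its other edges lie on the lines.
Then whether $v$ is pointed does not depend on the number or the directions of the edges into $K$.
\end{lemma}
\begin{proof}
Take $v$ as the origin.
We may assume that the other edges lie in an open half-plane; let $D$ be the cone they span.
Then $v$ is non-pointed if and only if some convex combination of the edges into $K$ lies in $-D$.
The convex set $K$ is either contained in $-D$ or disjoint from it.
\end{proof}

Now give every pair $e$ of points a weight $\gamma_e>0$, and let $W_t(S,\gamma)=\sum_T t^{\nu(T)}\prod_{e\in T}\gamma_e$.

\begin{lemma}\label{lem:move}
Let $S^0$ be a point set whose only collinear triple is $a,b,c$, with $b$ between $a$ and $c$.
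Let $S^+$ and $S^-$ arise by moving $b$ slightly to either side of $ac$.
If
\begin{equation}\label{eq:yb}
\frac1{\gamma_{ac}}=\frac1{\gamma_{ab}}+\frac1{\gamma_{bc}}+t ,
\end{equation}
then $W_t(S^+,\gamma)=W_t(S^-,\gamma)$.
\end{lemma}
\begin{proof}
Let $ac$ be horizontal, with $b$ above it in $S^+$.
The same pairs of segments cross in $S^+$ and in $S^-$, except that $ac$ crosses the edges from $b$ to the lower half-plane in $S^+$, and those to the upper half-plane in $S^-$.
The pointedness of a vertex can change only if two of its edges have opposite directions in $S^0$, that is, only at $b$ and only if both $ab$ and $bc$ are present.

Fix the set $H$ of edges other than $ab$, $bc$ and $ac$.
We compare the pseudo-triangulations of $S^+$ and $S^-$ with this set~$H$.
If $H$ has no edge at $b$, then $b$ is always pointed and nothing changes.
If $H$ has edges from $b$ to both half-planes, then $ac$ cannot be used in either set, and using both $ab$ and $bc$ makes $b$ non-pointed in both.
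Again nothing changes.

By symmetry, it remains to treat the case that $H$ has edges at $b$ and all of them go upwards.
The graphs $H$, $H+ab$ and $H+bc$ behave alike in the two sets.
The only other candidate in $S^-$ is $F=H+ab+bc$, in which $b$ is pointed.
Let $x$ be its excess in $S^-$.
The other candidates in $S^+$ are the following.
\[
\begin{array}{l|ccccc}
\text{graph} & F & H+ac & H+ac+ab & H+ac+bc & F+ac\\ \hline
\text{$b$ pointed} & \text{no}&\text{yes}&\text{yes}&\text{yes}&\text{no}\\
\text{excess} & x-1 & x-1 & x & x & x
\end{array}
\]
Here we used that every vertex other than $b$ is pointed in these graphs exactly if it is pointed in $F$, because in $S^0$ the edge $ac$ leaves $a$ and $c$ in the same directions as $ab$ and $cb$.
In $S^+$, an edge of $H$ crosses $ac$ if and only if it crosses $ab$ or $bc$.
So each of the five graphs is plane in $S^+$ if and only if $F$ is plane in $S^-$.
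By~\eqref{eq:excess}, the first two are never pseudo-triangulations, and the last three are pseudo-triangulations of $S^+$ exactly if $F$ is one of $S^-$.
In that case the total weights agree, since~\eqref{eq:yb} says that
$\gamma_{ac}(\gamma_{ab}+\gamma_{bc}+t\gamma_{ab}\gamma_{bc})=\gamma_{ab}\gamma_{bc}$.
\end{proof}

\section{Double chains made of Koch chains}\label{sec:sets}
We now define the point sets, and then the polynomials with which we will count.

\subsection{The point sets}
A \emph{near-edge}~\cite{bacher} is a finite point set in general position with distinct $x$-coordinates, ordered from left to right.
Its first and last points are its \emph{ends}.
We identify two near-edges if corresponding triples have the same orientation.
In particular, a near-edge can be scaled, sheared vertically and made arbitrarily flat.
We write $X'$ for $X$ without its first point, and $X''$ for $X$ without both ends.

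The following operations are from~\cite{koch}; see~\cite{bui} for general near-edges.
The \emph{flip} $\flip X$ is the reflection of $X$ in the $x$-axis.
For near-edges $A$ and $B$ with at least two points each, place a very flat copy of $A$ along the segment from $(-1,-1)$ to $z=(0,0)$, and a very flat copy of $B$ along the segment from $z$ to $(1,-1)$, with their ends at the ends of these segments.
The union is the \emph{convex sum} $A\vee B$.
The two parts share the point $z$, all of $B-z$ is below every line spanned by $A$, and all of $A-z$ is below every line spanned by $B$.
With $E$ denoting the near-edge on two points, the \emph{Koch chains} are
\[
K_0=E,\qquad K_{h+1}=\flip{K_h}\vee\flip{K_h}.
\]

We say that $X$ is in \emph{standard position} if it has been scaled into the strip $-1\le x\le1$ and flattened towards the $x$-axis so much that the three \emph{tips}
\[
U=(0,1),\qquad L=(-4,-1),\qquad R=(4,-1)
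\]
have the following properties: $X$ lies inside the triangle $ULR$, the segment $LR$ is below every line spanned by $X$, and $U$ is above every line spanned by $X\cup\{L\}$.
(A line through $L$ and a point of $[-1,1]\times\{0\}$ meets the $y$-axis at height at most $1/3$.)

Fix a near-edge $X$ with $m+1\ge2$ points, which we call the \emph{block}.
Let $C_1=X$ and $C_{k}=C_{k-1}\vee X$.
Put $C_k$ in standard position and let $H_k=C_k\cup\{L\}$.
Place a flipped copy of $H_k$ so high that it is above every line spanned by $H_k$, and that $H_k$ is below every line spanned by the copy.
The union is the set $D_k(X)$, which has $2(mk+2)$ points.
Our bounds will come from the block $X=\flip{K_3}$, for which $m=8$.

\subsection{Plan of the count}
Let $X$ be any near-edge in standard position.
An edge between a point of $X$ and a tip is a \emph{ray}; we speak of $U$-, $L$- and $R$-rays.
Crossings with rays follow two rules.
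\begin{itemize}
\item[(a)] An edge between two points of $X$ crosses the $U$-ray at $v$ if and only if it passes above $v$. It crosses the $L$-ray or the $R$-ray at $v$ if and only if it passes below $v$.
\item[(b)] Two rays cross if and only if one is an $R$-ray and the other is an $L$-ray at a later point.
\end{itemize}
A \emph{framed graph} of $X$ is a plane graph on $X\cup\{U,L,R\}$ with no edge between two tips.
The tips are always pointed.
Adding the triangle $ULR$ and applying~\eqref{eq:excess} shows that a framed graph has excess at most $2|X|$.
A framed graph $F$ in which $U,L,R$ have degrees $i,j,h$ gets the \emph{weight} $t^{\nu(F)}u^il^jr^h$.
Let $p_X(u,l,r)$ be the total weight of the framed graphs of excess $2|X|$, and put
\[
Q_X(u,l)=p_X(u,l,0)=\sum_{i,j}q_{ij}u^il^j,\qquad Z(X)=p_X(2,2,2).
\]
For the empty set, $p_X=1$.
Otherwise, by~\eqref{eq:excess}, $p_X$ counts the pseudo-triangulations of $X\cup\{U,L,R\}$ and $Q_X$ counts those of $X\cup\{U,L\}$.
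In particular, $q_{ij}=0$ unless $i,j\ge1$.

The polynomial $Q_X$ behaves well under flips, and $p_X$ behaves well under sums.
We will show that each determines the other.
The value $2$ appears in the end because two sets with $i$ rays each can be joined in roughly $2^i\cdot2^i$ ways.

\section{Counting for flips and sums}\label{sec:count}

\subsection{Flips}
The orientations in $X\cup\{U,L\}$ are determined by those in $X$ and by three facts: $U$ is above all lines spanned by $X$, $L$ is below them, and $X$ is to the right of the line $UL$.
A reflection in the $x$-axis preserves this description with $U$ and $L$ exchanged.
Therefore
\begin{equation}\label{eq:flip}
Q_{\flip X}(u,l)=Q_X(l,u).
\end{equation}
The next lemma restores the third tip.
Let $h_j=l^j+l^{j-1}r+\dots+r^j$.

\begin{lemma}\label{lem:tip}
For every non-empty near-edge $X$,
\[
p_X(u,l,r)=\sum_{i,j}q_{ij}\,u^i\Bigl(h_j+\bigl(t+\tfrac1u\bigr)\,lr\,h_{j-1}\Bigr).
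\]
In particular, $p_X$ is symmetric in $l$ and $r$.
\end{lemma}
\begin{proof}
It suffices to consider $u,l,r>0$.
Give the three kinds of rays the weights $u$, $l$ and $r$, give $UR$ the weight $\gamma=(1/u+1/r+t)^{-1}$, and give all other edges the weight~$1$.
The weighted number of pseudo-triangulations of $X\cup\{U,L,R\}$ is $\gamma p_X$.

Move $R$ horizontally to $(-3,-1)$.
If $X$ is flat enough, it ends up to the right of the line $UR$.
The only collinear triples during the motion are $U,v,R$, for one point $v\in X$ at a time, with $v$ in the middle.
By Lemma~\ref{lem:move}, the weighted number does not change.
We compute it in the final position, where $LU$ and $LR$ are still hull edges, the tips are still hull vertices, and rules (a) and (b) still hold.

If $UR$ is used, there is no $L$-ray, and deleting $L$ leaves an arbitrary pseudo-triangulation of $X\cup\{U,R\}$.
This case contributes $\gamma\,Q_X(u,r)$.

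If $UR$ is not used, deleting $LU$ and $LR$ leaves a graph $F$ of excess $2|X|+1$.
Let $F^*$ arise from $F$ by turning each $R$-ray into an $L$-ray and discarding duplicates.
Now $L$ and $R$ are on the same side of every line spanned by $X\cup\{U\}$.
Hence $F^*$ is plane, and by Lemma~\ref{lem:cell} it has the same non-pointed vertices as $F$.
By~(b), at most one point has both an $L$-ray and an $R$-ray in $F$.
Since $\ex(F^*)\le2|X|$, exactly one point does, and $F^*$ is counted by $Q_X$.
Conversely, a graph counted by $Q_X$ that has $j$ $L$-rays arises from exactly $j$ graphs $F$: we choose the point with both rays, keep the $L$-rays before it, and turn those after it into $R$-rays.
This replaces the factor $l^j$ by $lr\,h_{j-1}$.

Adding the two cases and dividing by $\gamma$, we get
$p_X=\sum q_{ij}u^i\bigl(r^j+(1/u+1/r+t)\,lr\,h_{j-1}\bigr)$.
The claim follows from $r^j+l\,h_{j-1}=h_j$.
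\end{proof}

Setting $u=l=r=2$ and using~\eqref{eq:flip}, we obtain
\begin{equation}\label{eq:Z}
Z(X)=\sum_{i,j}q_{ij}2^{i+j}(1+2sj),\qquad Z(\flip X)=\sum_{i,j}q_{ij}2^{i+j}(1+2si).
\end{equation}

\subsection{Sums}
In the rest of Section~\ref{sec:count} we assume that $1/l+1/r=1$, and we abbreviate
\[
w=l+r=lr,\qquad \theta=1+tu,\qquad \omega=(u+\theta)w,\qquad \Pi=(u+\theta l)(u+\theta r)=u^2+\theta\omega .
\]

\subsubsection{The matrix of a near-edge}
Let $|X|\ge2$.
The $U$-ray and the $L$-ray at the first point cross nothing, and neither do the $U$-ray and the $R$-ray at the last point.
A framed graph is \emph{trimmed} if it has none of these four rays.
Its \emph{type} is $(\sigma,\tau)\in\{0,1\}^2$, where $\sigma=1$ if the first point has an edge and $\tau=1$ if the last point has an edge.

Let $v$ be the first point.
In a trimmed graph, all neighbors of $v$ lie to the right of the line $vU$ and below the line $vL$.
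So if $\sigma=1$, then $v$ stays pointed when we add one of the two missing rays, and becomes non-pointed when we add both.
Each of these three choices raises the excess by~$1$.
If $\sigma=0$, we can raise the excess by $2$, and only by adding both rays.
The last point is symmetric.
Hence a trimmed graph of type $(\sigma,\tau)$ has excess at most
\begin{equation}\label{eq:tight}
2|X|-4+\sigma+\tau ,
\end{equation}
and we call it \emph{tight} in case of equality.
Let $M_X$ be the $2\times2$ matrix whose entry $(\sigma,\tau)$ is the total weight of the tight trimmed graphs of that type.
With
\[
e=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\alpha=\begin{pmatrix}ul\\u+\theta l\end{pmatrix},\qquad
\beta=\begin{pmatrix}ur\\u+\theta r\end{pmatrix},\qquad
G=\begin{pmatrix}0&u\\u&\theta\end{pmatrix},
\]
the preceding discussion gives
\begin{equation}\label{eq:ends}
p_X=\alpha^TM_X\beta,\qquad p_{X'}=e^TM_X\beta,\qquad p_{X''}=e^TM_Xe ,
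\end{equation}
because leaving an end isolated amounts to deleting it.
Likewise, $\alpha^TM_Xe$ is the polynomial of $X$ without its last point.
For example, $M_E=\left(\begin{smallmatrix}1&l\\r&l+r\end{smallmatrix}\right)=(1,r)^T(1,l)$.
Thus a single point has the polynomial $\omega$, and $p_E=\omega^2$.

\subsubsection{The product rule}
\begin{lemma}\label{lem:sum}
If $1/l+1/r=1$, then $M_{A\vee B}=M_A\,G\,M_B$.
\end{lemma}
\begin{proof}
Let $z$ be the shared point; we may assume that it is vertically below $U$.
Let $F$ be a graph on $(A\vee B)\cup\{U,L,R\}$, not necessarily plane, that has no edge between two tips and none of the four excluded rays.
An edge is \emph{long} if it joins $(A-z)\cup\{L\}$ to $(B-z)\cup\{R\}$.
Let $I\subseteq A-z$ and $J\subseteq B-z$ be the sets of points incident to long edges.

Let $F_A$ consist of the edges of $F$ within $A\cup\{U,L\}$ other than $zU$, and of an $R$-ray at each point of $I$.
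Let $F_B$ consist of the edges of $F$ within $B\cup\{U,R\}$ other than $zU$, and of an $L$-ray at each point of $J$.
Choosing $F$ is the same as choosing $F_A$ and $F_B$, choosing a set of long edges that meets $A\vee B$ exactly in $I\cup J$, and deciding whether $zU$ is present.

\emph{Crossings.}
Every point of $B-z$ is on the same side as $R$ of every line spanned by $A\cup\{U,L\}$.
So a long edge at $v\in I$ crosses the same edges within $A\cup\{U,L\}$ as the $R$-ray at $v$.
The symmetric statement holds for $J$.
By (a) and (b), the only other crossings not inside one of the sets $A\cup\{U,L\}$ and $B\cup\{U,R\}$ are between long edges, and $zU$ crosses nothing.
Hence $F$ is plane if and only if $F_A$ and $F_B$ are plane and no two long edges cross.

\emph{Long edges.}
List $I$ as $v_1,\dots,v_i$ and $J$ as $y_1,\dots,y_j$, in both cases going away from $z$, and put $v_{i+1}=L$ and $y_{j+1}=R$.
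Two edges $v_gy_h$ and $v_{g'}y_{h'}$ cross if and only if $(g-g')(h-h')<0$.
So non-crossing long edges, together with $LR$, form a chain in the product order on the pairs $(g,h)$.
There are thus at most $i+j$ long edges.
Equality holds exactly if the chain is a monotone lattice path from $(1,1)$ to $(i+1,j+1)$, and every such path uses all of $I\cup J$.
Let $N(i,j)$ be the total weight of these paths, with a factor $l$ for each $L$-ray and $r$ for each $R$-ray.
Then $N(i,0)=r^i$ and $N(0,j)=l^j$, and otherwise $N(i,j)=N(i-1,j)+N(i,j-1)$.
As $1/l+1/r=1$, the solution is $N(i,j)=r^il^j$.
This is exactly the weight of the rays that replace the long edges in $F_A$ and $F_B$.

\emph{Pointedness.}
By Lemma~\ref{lem:cell}, a point of $A-z$ is pointed in $F$ if and only if it is pointed in $F_A$, and similarly for $B-z$.
The edges of $F_A$ at $z$ go to the lower left, and those of $F_B$ go to the lower right.
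So $z$ is pointed in $F_A$ and in $F_B$, and it is non-pointed in $F$ exactly if it has edges of both kinds and $zU$ is present.

\emph{Excess.}
Let $F$ be plane, and let $F_A$ and $F_B$ have types $(\sigma,\kappa)$ and $(\kappa',\tau)$, so that $F$ has type $(\sigma,\tau)$.
Put $\chi=1$ if $zU$ is present and $z$ is pointed, and $\chi=0$ otherwise.
By~\eqref{eq:tight},
\[
\ex(F)\le\ex(F_A)+\ex(F_B)+\chi\le 2|A\vee B|-4+\sigma+\tau+(\kappa+\kappa'+\chi-2),
\]
and the last bracket is never positive.
Thus $F$ is tight if and only if there are $i+j$ long edges, $F_A$ and $F_B$ are tight, and $\kappa+\kappa'+\chi=2$.
For $\kappa=\kappa'=0$ this is impossible.
For $\kappa\ne\kappa'$ it requires the ray $zU$, of weight $u$.
For $\kappa=\kappa'=1$ the ray is optional, which gives the factor $1+tu$.
These are the entries of $G$.
\end{proof}

We call $P_X=M_XG$ the \emph{production matrix} of $X$.
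By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:power}
p_{C_k}=\alpha^TP_X^{\,k-1}M_X\beta .
\end{equation}
For calculations, a scalar form of the lemma is convenient.
Comparing entries shows that $\omega G=\beta\alpha^T-(u^2/\Pi)(\beta-\omega e)(\alpha-\omega e)^T$.
Together with~\eqref{eq:ends}, this gives
\begin{equation}\label{eq:scalar}
\omega\,p_{A\vee B}=p_Ap_B-u^2\,\Pi\,d_Ad_B,\qquad\text{where}\quad d_A=\frac{p_A-\omega p_{A-z}}{\Pi},\quad d_B=\frac{p_B-\omega p_{B-z}}{\Pi}.
\end{equation}

\subsection{Combining the two rules}\label{sec:numbers}
Write $Q_X=u\sum_j g_j(u)\,l^j$ and $\psi_j=uh_j+\theta wh_{j-1}$.
Since $l+r=lr=w$, Lemma~\ref{lem:tip} becomes
\begin{equation}\label{eq:basis}
p_X=\sum_{j\ge1}g_j\psi_j,\qquad\text{where}\quad\psi_0=u,\quad\psi_1=\omega,\quad\psi_j=w(\psi_{j-1}-\psi_{j-2}).
\end{equation}
The polynomial $\psi_j$ has degree $j$ in $w$.
So we can recover the $g_j$, and with them $Q_X$, from the restriction of $p_X$ to $1/l+1/r=1$, by eliminating powers of $w$ from the top.
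The recursion is now complete: we take sums by~\eqref{eq:scalar}, pass to $Q$ by~\eqref{eq:basis}, flip by~\eqref{eq:flip}, and return by~\eqref{eq:basis}.

We apply it to the Koch chains.
A reflection in the $y$-axis exchanges $l$ and $r$, and so preserves $p_X$.
Each Koch chain is its own mirror image, so it does not matter which of its ends we delete.
All arithmetic below is exact, and we list the intermediate values so that each step can be checked separately.

\paragraph{First level.}
From~\eqref{eq:scalar} we get $p_{K_1}=\omega^3$.
Converting and flipping gives
\begin{gather*}
Q_{\flip{K_1}}=(u^3+u^2)\,l\,(1+sl)^2+(u^2+u)\,l^2(1+sl)+ul^3,\\
p_{\flip{K_1}}=\omega^3+\Pi\Delta,\qquad\text{where}\quad\Delta=sw(w-u-1).
\end{gather*}

\paragraph{Second level.}
We have $K_2''=K_1$, $K_2'=E\vee\flip{K_1}$ and $K_2=\flip{K_1}\vee\flip{K_1}$.
Since $d_E=0$ and $d_{\flip{K_1}}=\Delta$,
\[
p_{K_2'}=\omega^4+\omega\Pi\Delta,\qquad p_{K_2}=\omega^5+2\omega^2\Pi\Delta+\theta\,\Pi\Delta^2 .
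\]
Let $Y=\flip{K_2}$.
Converting and flipping gives the polynomials $Q_{Y'}$ and $Q_Y$ in Table~\ref{tab:Q}.

\begin{table}[htb]
\centering\small
\begin{tabular}{c|cc}
 & $Q_{Y'}$ & $Q_Y$\\ \hline
$t=0$ &
$\begin{pmatrix}0&3&3&2\\3&9&8&4\\6&10&8&3\\4&4&3&1\end{pmatrix}$ &
$\begin{pmatrix}0&13&13&8&4\\13&39&34&20&8\\26&53&43&25&8\\27&37&27&15&4\\10&10&7&4&1\end{pmatrix}$\\ \hline
$t=1$ &
$\begin{pmatrix}0&4&4&3\\4&20&19&12\\12&33&30&16\\9&18&16&8\end{pmatrix}$ &
$\begin{pmatrix}0&25&25&15&9\\25&125&115&69&36\\75&245&215&130&60\\95&229&192&116&48\\39&78&64&40&16\end{pmatrix}$
\end{tabular}
\caption{The entry in row $j$ and column $i$ is the coefficient of $u^il^j$, for $i,j\geq1$.}
\label{tab:Q}
\end{table}

\paragraph{Third level.}
For a polynomial $f$, write $\dot f=u\,\partial f/\partial u$.
The second formula in~\eqref{eq:Z} says that
\begin{equation}\label{eq:final}
Z(\flip X)=\sum_j2^{j+1}\bigl((1+2s)\,g_j+2s\,\dot g_j\bigr)\Big|_{u=2},
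\end{equation}
where the $g_j$ belong to $X$.
From here on we therefore need only the values of $f$ and $\dot f$ at $u=2$.
Table~\ref{tab:p} lists them for $p_{Y'}$ and $p_Y$, and for $d_{Y'}=(p_{Y'}-\omega p_{\flip{K_1}})/\Pi$ and $d_Y=(p_Y-\omega p_{Y'})/\Pi$.

\begin{table}[htb]
\centering\small
\begin{tabular}{c|rrrrr|rrrrr}
 &\multicolumn{5}{c|}{$t=0$}&\multicolumn{5}{c}{$t=1$}\\
 &$w$&$w^2$&$w^3$&$w^4$&$w^5$&$w$&$w^2$&$w^3$&$w^4$&$w^5$\\ \hline
$p_{Y'}$&$-68$&$-91$&$-10$&$96$&&$-192$&$-856$&$-446$&$865$&\\
$\dot p_{Y'}$&$-224$&$-228$&$-8$&$232$&&$-640$&$-2464$&$-1248$&$2472$&\\
$d_{Y'}$&$-17$&$-1$&$2$&&&$-48$&$-4$&$6$&&\\
$\dot d_{Y'}$&$-22$&$0$&$0$&&&$-64$&$0$&$0$&&\\ \hline
$p_Y$&$-412$&$-829$&$-506$&$13$&$318$&$-1656$&$-8626$&$-9836$&$-2374$&$5135$\\
$\dot p_Y$&$-1568$&$-2684$&$-1368$&$60$&$920$&$-6400$&$-29904$&$-32736$&$-8144$&$17368$\\
$d_Y$&$-103$&$-79$&$1$&$10$&&$-414$&$-364$&$-24$&$54$&\\
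$\dot d_Y$&$-186$&$-120$&$2$&$4$&&$-772$&$-584$&$-8$&$24$&
\end{tabular}
\caption{Coefficients of the powers of $w$ at $u=2$.}
\label{tab:p}
\end{table}

By~\eqref{eq:scalar},
\[
\omega p_{K_3''}=p_{Y'}^2-u^2\Pi d_{Y'}^2,\qquad
\omega p_{K_3'}=p_{Y'}p_Y-u^2\Pi d_{Y'}d_Y,\qquad
\omega p_{K_3}=p_Y^2-u^2\Pi d_Y^2 .
\]
Expanding these three polynomials in the $\psi_j$ gives Table~\ref{tab:g}.

\begin{table}[htb]
\centering\small
\begin{tabular}{cc|rr|rr|rr}
&&\multicolumn{2}{c|}{$X=K_3''$}&\multicolumn{2}{c|}{$X=K_3'$}&\multicolumn{2}{c}{$X=K_3$}\\
$t$&$j$&$g_j$&$\dot g_j$&$g_j$&$\dot g_j$&$g_j$&$\dot g_j$\\ \hline
0&1&41850&174066&404200&1873448&4149490&21197194\\
&2&62775&240174&606300&2608072&6224235&29721046\\
&3&49077&183284&480706&2026326&4963701&23284472\\
&4&29924&110920&300601&1257310&3122134&14528624\\
&5&15252&56224&163065&680300&1719758&7988634\\
&6&5584&20128&72896&301008&840779&3892318\\
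&7&1024&3584&22372&90584&330093&1510476\\
&8&&&3392&13488&86928&391464\\
&9&&&&&11236&50032\\ \cline{2-8}
&\rule{0pt}{2.6ex}$Z(\flip X)$&\multicolumn{2}{c|}{45480000}&\multicolumn{2}{c|}{579379712}&\multicolumn{2}{c}{7427476800}\\ \hline
1&1&396468&1751388&6442492&31788148&112602550&613769986\\
&2&991170&4180236&16106230&76249124&281506375&1478123690\\
&3&857870&3591216&14075026&66224120&246939311&1289680354\\
&4&543052&2268260&9154552&42971612&161867979&843375490\\
&5&296288&1237370&5159678&24220304&91095951&474533902\\
&6&130667&542202&2592676&12143404&47425853&247009270\\
&7&29929&123176&962568&4483918&21502521&111665654\\
&8&&&177671&824408&6822757&35290730\\
&9&&&&&1054729&5447208\\ \cline{2-8}
&\rule{0pt}{2.6ex}$Z(\flip X)$&\multicolumn{2}{c|}{1822313472}&\multicolumn{2}{c|}{39746196480}&\multicolumn{2}{c}{873553392128}
\end{tabular}
\caption{The coefficients in~\eqref{eq:basis} at $u=2$, and the resulting values of~\eqref{eq:final}.}
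\label{tab:g}
\end{table}

Finally, let $M$ be the matrix of $\flip{K_3}$ at $u=l=r=2$.
It is symmetric, and $\alpha=\beta=(4,4s)^T$.
By~\eqref{eq:ends}, the three values of $Z$ in Table~\ref{tab:g} are $M_{00}$, $4(M_{00}+sM_{01})$ and $16(M_{00}+2sM_{01}+s^2M_{11})$.
For $t=0$ and $t=1$, respectively, this yields
\begin{equation}\label{eq:M}
M=\begin{pmatrix}45480000&99364928\\99364928&220007444\end{pmatrix}
\quad\text{and}\quad
M=\begin{pmatrix}1822313472&4057117824\\4057117824&9136575560\end{pmatrix}.
\end{equation}

\section{Lower bounds from the Perron root}\label{sec:perron}
It remains to get rid of the weights on the tips.
Fix a block $X$ with $m+1$ points, and let $u>0$, $l>1$ and $r=l/(l-1)$.

Both diagonal entries of $M_X$ are positive.
Indeed, the first is $p_{X''}$, and every point set has a pointed pseudo-triangulation.
For the second, add an $R$-ray at the first point to a pointed pseudo-triangulation of $X$ (a single edge if $m=1$).
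Hence the non-negative matrix $P_X$ has positive entries, except possibly in position $(0,0)$, and its square is positive.
By the Perron--Frobenius theorem~\cite[Chapter~8]{meyer}, its largest eigenvalue $\rho(u,l)$ is simple, and all entries of $P_X^k$ are in $\Theta(\rho(u,l)^k)$.
With~\eqref{eq:power} we get
\begin{equation}\label{eq:growth}
Q_{C_k}(u,l)\le p_{C_k}(u,l,r)=\Theta(\rho(u,l)^k).
\end{equation}
We write $\rho=\rho_X=\rho(2,2)$, and we let $q_{ij}$ denote the coefficients of $Q_{C_k}$.
We first show that $L$ typically has few rays, so that their weight does not affect the growth rate.

\begin{lemma}\label{lem:few}
We have $Q_{C_k}(2,2)=\Omega(\rho^k/k)$.
Moreover, for every $\varepsilon>0$ there is an $\eta<\rho$ such that $\sum_{i}\sum_{j\ge\varepsilon k}q_{ij}2^{i+j}=O(\eta^k)$.
\end{lemma}
\begin{proof}
The first claim follows from $Z(C_k)=\Theta(\rho^k)$ and~\eqref{eq:Z}, since $j\le mk+1$.

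As a simple eigenvalue, $\rho(2,l)$ is a smooth function of $l$.
By~\eqref{eq:growth} and the symmetry in Lemma~\ref{lem:tip}, we have $\rho(2,l)=\rho(2,l/(l-1))$.
The map $l\mapsto l/(l-1)$ fixes $2$ and has derivative $-1$ there, so the derivative of $\rho(2,l)$ vanishes at $l=2$.
Thus $\rho(2,2+2\delta)=\rho+O(\delta^2)$, and $\eta=(1+\delta)^{-\varepsilon}\rho(2,2+2\delta)$ is smaller than $\rho$ for small $\delta>0$.
The sum in question is at most $(1+\delta)^{-\varepsilon k}Q_{C_k}(2,2+2\delta)=O(\eta^k)$.
\end{proof}

\begin{lemma}\label{lem:double}
For every block $X$ with $m+1$ points, $\liminf_{n\to\infty}W_t(n)^{1/n}\ge\rho_X^{1/m}$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and let $n_i=\sum_jq_{ij}$.
By Lemma~\ref{lem:few}, we have $\sum_i2^in_i=\Omega(2^{-\varepsilon k}\rho^k/k)$.
So there is an $i\le mk+1$ with $2^in_i=\Omega(2^{-\varepsilon k}\rho^k/k^2)$.
The number $n_i$ is the sum of $t^{\nu(T)}$ over the pseudo-triangulations $T$ of $H_k\cup\{U\}$ in which $U$ has degree $i+1$, counting the edge $UL$.

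Take two such pseudo-triangulations $T_1$ and $T_2$, and delete $U$ from both.
Draw the first on the lower half of $D_k(X)$, and the second, flipped, on the upper half.
Let $v_0,\dots,v_i$ and $y_0,\dots,y_i$ be the former neighbors of $U$ in the two halves, from left to right.
Choose a monotone lattice path from $(0,0)$ to $(i,i)$, and add the edge $v_gy_h$ for each of its $2i+1$ points $(g,h)$.

The new edges do not cross each other, because $v_gv_{g'}y_{h'}y_h$ is a convex quadrilateral whenever $g<g'$ and $h<h'$.
Every point of the upper half is, like $U$, above all lines spanned by $H_k$.
Hence the new edges cross no edge of the lower half.
By Lemma~\ref{lem:cell}, the non-pointed vertices in the lower half are those of $T_1$.
The same holds for the upper half and $T_2$.
With $N=|H_k|=mk+2$, the resulting plane graph has excess
\[
2\bigl(2(N+1)-3-(i+1)\bigr)+2i+1=4N-3,
\]
so it is a pseudo-triangulation of $D_k(X)$.
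It determines $T_1$, $T_2$ and the path.
Therefore
\[
W_t(D_k(X))\ge n_i^2\binom{2i}{i}\ge\frac{(2^in_i)^2}{2i+1}=\Omega\bigl(4^{-\varepsilon k}\rho^{2k}/k^5\bigr).
\]
For other values of $n$, we add fewer than $2m$ points, one at a time, outside the convex hull.
Joining each new point along its two tangents extends every pseudo-triangulation and does not change $\nu$.
As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

For the block $E$ we have $\rho_E=12+8t$, which recovers the bases $12$ and $20$ of~\cite{aoss}.
Since $GM_EG=\beta\alpha^T$, the matrix $P_{X\vee E}=M_X\beta\alpha^T$ has rank one, and
\begin{equation}\label{eq:rankone}
\rho_{X\vee E}=Z(X).
\end{equation}
The first level of Section~\ref{sec:numbers} gives $Z(\flip{K_1})=(12+8t)^3+64(1+t)^3$.
So, without any of the tables, the block $\flip{K_1}\vee E$ already beats the double chain, with bases $\sqrt[3]{1792}>12.14$ and $\sqrt[3]{8512}>20.41$.

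Now take the block $\flip{K_3}$.
Both matrices in~\eqref{eq:M} have positive determinant, while $\det G=-4$.
Hence the second eigenvalue of $MG$ is negative, and $\rho$ exceeds the trace $4M_{01}+(1+2t)M_{11}$.
For $t=0$ and $t=1$, respectively, we obtain
\[
\rho>617467156>12.55^8\qquad\text{and}\qquad\rho>43638197976>21.37^8 .
\]
The sets in the proof of Lemma~\ref{lem:double} do not depend on $t$, and we arrive at our main theorem.

\begin{theorem}\label{thm:main}
There are sets of $n$ points in general position in the plane that have $\Omega(12.55^n)$ pointed pseudo-triangulations and $\Omega(21.37^n)$ pseudo-triangulations.
\end{theorem}

\section{A note on the choice of the block}\label{sec:note}
One may ask how much is lost by repeating a fixed block.
It turns out that every block loses something, but that the loss can be made arbitrarily small.

\begin{proposition}
For every $t\ge0$, the limit $\lambda_t=\lim_{n\to\infty}W_t(n)^{1/n}$ exists and equals the supremum of $\rho_X^{1/(|X|-1)}$ over all blocks $X$.
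No block attains the supremum.
\end{proposition}
\begin{proof}
After a rotation, any point set $S$ in general position is a near-edge.
To a pseudo-triangulation of $S$, add the $U$-rays at both ends and the $L$-ray at the last point.
This creates no crossing and no non-pointed vertex, so it gives a framed graph of excess $2|S|$.
Hence $W_t(S)\le Z(S)=\rho_{S\vee E}$ by~\eqref{eq:rankone}, and $W_t(n)^{1/n}$ is at most the supremum.
Lemma~\ref{lem:double} gives the first claim.

Now fix a block $X$ with $m+1$ points.
Choose a pair $(i,j)$ at random, with probability proportional to the term $q_{ij}2^{i+j}$ of $Q_{C_k}(2,2)$.
By Lemma~\ref{lem:few}, the expectation of $j$ is $o(k)$.
Lowering $u$ from $2$ to $1$ increases no entry of $P_X$ and decreases the entry $(1,0)$, so $\rho(1,2)<\rho$.
By~\eqref{eq:growth}, the terms with $i\le\delta k$ sum to at most $2^{\delta k}Q_{C_k}(1,2)=O(2^{\delta k}\rho(1,2)^k)$, which is negligible for small $\delta>0$.
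So the expectation of $i$ is $\Omega(k)$.
By~\eqref{eq:Z}, the ratio $Z(\flip{C_k})/Z(C_k)$ tends to infinity.
For large $k$ we thus have $Z(\flip{C_k})>\rho^{k+1/m}$.
The block $\flip{C_k}\vee E$ has $mk+2$ points, and by~\eqref{eq:rankone} it gives the base $Z(\flip{C_k})^{1/(mk+1)}>\rho^{1/m}$.
\end{proof}

\section{Conclusions}
The double chain maximizes neither the number of pointed pseudo-triangulations nor the number of all pseudo-triangulations, and it misses both maxima by an exponential factor.
The recursion behind this result is exact, and it applies to every chain that is built from single edges by convex sums and flips.

We stopped at the Koch chain on nine points so that all intermediate values could be displayed.
We expect the later Koch chains to give somewhat larger bases.
The values of $\lambda_0$ and $\lambda_1$ remain unknown, and so does the answer to whether chains suffice to approach them.

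\end{document}
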